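\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{introtheorem}{Theorem~\ref{thm:upper}}
\newtheorem*{introcorollary}{Corollary~\ref{cor:porous}}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\cat}{{}^\frown}
\newcommand{\sep}{\mathfrak{sep}}
\newcommand{\bdd}{\mathfrak b}
\newcommand{\dom}{\mathfrak d}
\newcommand{\add}[1]{\mathbf{add}(\mathcal{#1})}
\newcommand{\non}[1]{\mathbf{non}(\mathcal{#1})}
\newcommand{\cov}[1]{\mathbf{cov}(\mathcal{#1})}
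\newcommand{\cof}[1]{\mathbf{cof}(\mathcal{#1})}

\begin{document}

\title{The separating number and $\sigma$-porous sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the separating number $\sep$ of Kamburelis and W\k{e}glorz is at most $\max\{\non M,\non{SN}\}$. Consequently $\sep<\dom$ is consistent, and the position of $\sep$ relative to every cardinal in Cicho\'n's diagram is determined. The proof also shows that every set of reals of size less than $\min\{\cov M,\cov N\}$ is $\s$-porous.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the \emph{separating number}, a relative of the splitting number introduced by Kamburelis and W\k{e}glorz \cite{KW}. For $s\in 2^{<\w}$, let $[s]=\{x\in 2^\w : s\sub x\}$. An \emph{antichain} is a set of pairwise incompatible members of $2^{<\w}$.

\begin{definition}
An open set $U\sub 2^\w$ \emph{separates} an antichain $A$ if $[s]\sub U$ for infinitely many $s\in A$, and $[s]\cap U=\emptyset$ for infinitely many $s\in A$. The cardinal $\sep$ is the least size of a family of open sets that contains, for each infinite antichain, a set separating it.
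\end{definition}

We write $\mathcal M$, $\mathcal N$ and $\mathcal{SN}$ for the ideals of meager, null and strong measure zero subsets of $2^\w$. For the standard cardinal characteristics and models, see \cite{BJ} or \cite{Blass}. The following is known from \cite{KW} and from the work of Brendle \cite{Brendle}.

\begin{itemize}
\item[$\circ$] $\max\{\cov M,\non M\}\le\sep\le\cof N$.
\item[$\circ$] It is consistent that $\dom=\non M<\sep$ \cite[Section 2]{Brendle}.
\end{itemize}

\noindent Since $\cof M=\max\{\dom,\non M\}$, these results leave one main question.

\vspace{2mm}
\noindent\textbf{Problem:} Is $\dom\le\sep$ a theorem of $\mathsf{ZFC}$? Equivalently, does $\sep$ always lie between $\cof M$ and $\cof N$?
\vspace{2mm}

\noindent As far as we know, this has remained open. We answer it in the negative by means of a new upper bound.

\begin{introtheorem}
$\sep\le\max\{\non M,\non{SN}\}\le\max\{\non M,\non N\}$.
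\end{introtheorem}

\noindent In particular $\sep=\aleph_1<\dom$ in the Miller model. The theorem also gives the exact value $\sep=\non M$ whenever $\cov M<\bdd$.

The closest earlier result is due to Brian and Dow \cite{BD}. They consider the least number $\mathfrak s(\R)\le\sep$ of open sets needed to split every infinite set of \emph{points}, and they prove $\mathfrak s(\R)\le\max\{\bdd,\non N\}$. Their open sets depend on two parameters, one fixing the nodes available at each stage and the other selecting among them. Ours have the same two-parameter form. Their bound is false for $\sep$ in the random model, however, so the parameters must do different work here. We use category to guess finite pieces of the antichain, and the selection serves only to keep the wrong guesses away from its limit point.

There is an application to real analysis. A set $P\sub\R$ is \emph{porous} if for each $x\in P$ there are $c>0$ and arbitrarily small $r>0$ such that $(x-r,x+r)\setminus P$ contains an interval of length $cr$. Let $\mathcal P$ be the ideal of $\s$-porous sets, that is, of countable unions of porous sets. Repick\'y \cite{Repicky} proved that $\add N\le\non P$ and $\cov P\le\cof N$; see \cite{BrendlePorous} for more on this ideal. We improve both inequalities.

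\begin{introcorollary}
$\min\{\cov M,\cov N\}\le\non P$, and $\cov P\le\max\{\non M,\non{SN}\}$.
\end{introcorollary}

Section~\ref{sec:lower} treats lower bounds for $\sep$ and the link with porous sets. Section~\ref{sec:upper} contains the proofs of the two results above. In Section~\ref{sec:cichon} we force $\sep<\non{SN}$, so that the upper bound is consistently strict, and we compare $\sep$ with each cardinal in Cicho\'n's diagram. Section~\ref{sec:questions} lists some questions.

\section{Lower bounds for $\sep$}\label{sec:lower}

Call $p\in 2^\w$ a \emph{limit point} of an antichain $A$ if every initial segment of $p$ has infinitely many extensions in $A$. By K\"onig's Lemma, every infinite antichain has a limit point. No member of $A$ is an initial segment of a limit point, since it would then have proper extensions in $A$.

The first bound is \cite[Theorem 1.1]{Brendle}. We include a short proof.

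\begin{theorem}[Brendle]\label{thm:nonM}
$\non M\le\sep$.
\end{theorem}
\begin{proof}
We use the theorem of Bartoszy\'nski and Miller that, given fewer than $\non M$ functions from a countably infinite set to $\w$, there is a function agreeing with each of them at only finitely many places \cite[Section 2.4]{BJ}.

Let $\mathcal U$ be a family of fewer than $\non M$ open sets. For $\tau=\langle\tau_0,\dots,\tau_{n-1}\rangle$ in $\w^{<\w}$, let $c(\tau)$ be the binary string $0^{\tau_0}1\,0^{\tau_1}1\cdots0^{\tau_{n-1}}1$. For $U\in\mathcal U$, let $\pi_U(\tau)$ be the least $k$ with $[c(\tau)\cat 0^{k+1}]\sub U$, or $0$ if there is no such $k$. Choose $\pi:\w^{<\w}\to\w$ that agrees with each $\pi_U$ only finitely often. Define $g\in\w^\w$ by $g(n)=\pi(g\rest n)$, and put
$$p=\textstyle\bigcup_n c(g\rest n),\qquad s_n=c(g\rest n)\cat 0^{g(n)+1}.$$
Then $A=\{s_n:n\in\w\}$ is an infinite antichain.

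Let $U\in\mathcal U$. If $p\in U$, then $[s_n]\sub U$ for all but finitely many $n$. Suppose instead that $p\notin U$. Because $c(g\rest n)\cat 0^{g(n)}\sub p$, the inclusion $[s_n]\sub U$ implies $\pi_U(g\rest n)=g(n)=\pi(g\rest n)$. So it holds for only finitely many $n$. In neither case does $U$ separate $A$.
\end{proof}

For $p\in 2^\w$, consider the infinite antichain
$$A_p=\{(p\rest n)\cat(1-p(n)) : n\in\w\}.$$
Let $\varphi:2^\w\to[0,1]$ be the surjection $\varphi(p)=\sum_n p(n)2^{-n-1}$.

\begin{lemma}\label{lem:porous}
For each open $U\sub 2^\w$, the set
$$P_U=\{\varphi(p): U\text{ separates }A_p\}$$
is porous.
\end{lemma}
\begin{proof}
If $U$ separates $A_p$, then $p\notin U$. Hence $P_U\sub\varphi[2^\w\setminus U]$. For $s\in 2^{<\w}$, let $I_s$ be the interior of the dyadic interval onto which $\varphi$ maps $[s]$. Every binary expansion of a point of $I_s$ extends $s$. So $I_s\cap P_U=\emptyset$ whenever $[s]\sub U$.

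Now suppose $U$ separates $A_p$. For infinitely many $n$, the node $s=(p\rest n)\cat(1-p(n))$ satisfies $[s]\sub U$. For such $n$, the interval $I_s$ misses $P_U$, has length $2^{-n-1}$, and lies in $(\varphi(p)-2^{-n},\varphi(p)+2^{-n})$.
\end{proof}

\begin{theorem}\label{thm:covP}
$\cov M\le\cov P\le\sep$.
\end{theorem}
\begin{proof}
Porous sets are nowhere dense, which gives the first inequality. If $\mathcal U$ is a family as in the definition of $\sep$, then the sets $P_U$ with $U\in\mathcal U$ cover $[0,1]$. Their integer translates cover $\R$.
\end{proof}

\section{An upper bound for $\sep$}\label{sec:upper}

Here is the plan. Let $A$ be an infinite antichain with limit point $p$. At stage $n$ we guess a long list of pairs of nodes, all mutually incompatible. We select one pair from the list, and we try to put its first node inside an open set and its second node outside. Generic guesses consist of members of $A$ infinitely often. The danger is that a node selected at some other stage is an initial segment of $p$, for this would decide a whole neighborhood of $p$ at once. But each list has at most one dangerous pair. If the lists are long enough, a set that is not of strong measure zero contains a selection avoiding all of these pairs.

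Fix $h\in\w^\w$. In this section, $2^{h(n)}$ is the set of binary strings of length $h(n)$. Let $\B_n$ be the set of all functions
$$2^{h(n)}\times\{0,1\}\to 2^{<\w}$$
that take incompatible values at distinct arguments. Each $\B_n$ is countably infinite. Giving it the discrete topology, we see that $\B=\prod_n\B_n$ is homeomorphic to $\w^\w$.

Given $b=\langle b_n:n\in\w\rangle\in\B$ and $x\in 2^\w$, write
$$s_n=b_n(x\rest h(n),0),\qquad t_n=b_n(x\rest h(n),1),$$
and for $k\in\w$ define the open set
$$U_k(b,x)=\bigcup_{n\ge k}\Big([s_n]\setminus\bigcup_{k\le m<n}[t_m]\Big).$$

\begin{lemma}\label{lem:main}
For every infinite antichain $A$, there is a comeager set $G_A\sub\B$ with the following property:
\begin{itemize}
\item[$(*)$] For each $b\in G_A$ there are strings $\s_n\in 2^{h(n)}$, $n\in\w$, such that $U_k(b,x)$ separates $A$ whenever $k\in\w$ and $x\notin\bigcup_{n\ge k}[\s_n]$.
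\end{itemize}
\end{lemma}
\begin{proof}
Fix a limit point $p$ of $A$. For $b\in\B$, let $\ell_n(b)$ be the maximum of $n$ and the lengths of all values of $b_0,\dots,b_{n-1}$. Say that $b$ is \emph{correct at} $n$ if every value of $b_n$ belongs to $A$ and extends $p\rest\ell_n(b)$.

Correctness at $n$ depends only on $b_0,\dots,b_n$. Also, any $b_0,\dots,b_{n-1}$ can be followed by a correct $b_n$, since every initial segment of $p$ has infinitely many extensions in $A$. Therefore
$$G_A=\{b\in\B: b\text{ is correct at infinitely many }n\}$$
is a dense $G_\delta$ set.

Let $b\in G_A$. The values of $b_n$ are pairwise incompatible, so at most one of them is an initial segment of $p$. If $b_n(\s,i)\sub p$, put $\s_n=\s$. If there is no such value, choose $\s_n\in 2^{h(n)}$ arbitrarily.

Suppose $x\notin\bigcup_{n\ge k}[\s_n]$, and let $U=U_k(b,x)$. For every $m\ge k$ we have $x\rest h(m)\ne\s_m$, so neither $s_m$ nor $t_m$ is an initial segment of $p$.

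Let $n\ge k$ be a stage at which $b$ is correct. If $k\le m<n$, then $s_m$ and $t_m$ have length at most $\ell_n(b)$, so they are incompatible with $p\rest\ell_n(b)$. Both $s_n$ and $t_n$ extend $p\rest\ell_n(b)$. Hence
\begin{equation}\tag{$\dagger$}
([s_n]\cup[t_n])\cap([s_m]\cup[t_m])=\emptyset\qquad\text{for }k\le m<n.
\end{equation}
It follows from $(\dagger)$ that $[s_n]\sub U$. Moreover, $[t_n]$ misses every term of the union defining $U$:
\begin{itemize}
\item it misses the terms with index less than $n$, by $(\dagger)$;
\item it misses the term with index $n$, because $s_n$ and $t_n$ are incompatible;
\item it misses the terms with index greater than $n$, by their definition.
\end{itemize}
So $[t_n]\cap U=\emptyset$. The nodes $s_n$ and $t_n$ belong to $A$ and have length at least $n$. As there are infinitely many correct stages, $U$ separates $A$.
\end{proof}

Recall that $X\sub 2^\w$ has \emph{strong measure zero} if for every $h\in\w^\w$ there are $\s_n\in 2^{h(n)}$ with $X\sub\bigcup_n[\s_n]$. Such sets are null, so $\non{SN}\le\non N$.

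\begin{theorem}\label{thm:upper}
$\sep\le\max\{\non M,\non{SN}\}\le\max\{\non M,\non N\}$.
\end{theorem}
\begin{proof}
Choose $X\sub 2^\w$ of size $\non{SN}$ that does not have strong measure zero, and let $h$ witness this. Define $\B$ from $h$, and choose a non-meager $Y\sub\B$ of size $\non M$. The family
$$\mathcal U=\{U_0(b,x): b\in Y,\ x\in X\}$$
has size at most $\max\{\non M,\non{SN}\}$.

Let $A$ be an infinite antichain. As $Y$ is non-meager, there is some $b\in Y\cap G_A$. Let $\langle\s_n:n\in\w\rangle$ be the sequence provided by $(*)$. By the choice of $h$, there is some $x\in X\setminus\bigcup_n[\s_n]$. Then $U_0(b,x)\in\mathcal U$ separates $A$.
\end{proof}

\begin{corollary}
If $\non{SN}\le\non M$, then $\sep=\non M$. In particular, $\sep=\non M$ if $\cov M<\bdd$.
\end{corollary}
\begin{proof}
The first assertion follows from Theorems~\ref{thm:nonM} and~\ref{thm:upper}. For the second, we use Miller's equality $\add M=\min\{\bdd,\non{SN}\}$ from \cite{Miller}. If $\cov M<\bdd$, then $\add M<\bdd$, and so $\non{SN}=\add M\le\non M$.
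\end{proof}

Lemma~\ref{lem:main} also yields the dual form of the theorem.

\begin{theorem}\label{thm:dual}
Let $\mathcal A$ be a family of fewer than $\min\{\cov M,\cov N\}$ infinite antichains. There are open sets $U_k$, $k\in\w$, such that every $A\in\mathcal A$ is separated by all but finitely many of them.
\end{theorem}
\begin{proof}
Take $h(n)=n$. Since $|\mathcal A|<\cov M$, there is some $b\in\bigcap_{A\in\mathcal A}G_A$. For each $A\in\mathcal A$, let $\langle\s^A_n:n\in\w\rangle$ be given by $(*)$ for this $b$. The set $[\s_n^A]$ has measure $2^{-n}$, so
$$N_A=\textstyle\bigcap_k\bigcup_{n\ge k}[\s^A_n]$$
is null. Since $|\mathcal A|<\cov N$, some $x\in 2^\w$ lies in none of the sets $N_A$. By $(*)$, the sets $U_k=U_k(b,x)$ are as required.
\end{proof}

\begin{corollary}\label{cor:porous}
$\min\{\cov M,\cov N\}\le\non P$, and $\cov P\le\max\{\non M,\non{SN}\}$.
\end{corollary}
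\begin{proof}
The second inequality combines Theorems~\ref{thm:covP} and~\ref{thm:upper}. For the first, it suffices to consider $Z\sub[0,1]$ with $|Z|<\min\{\cov M,\cov N\}$. Apply Theorem~\ref{thm:dual} to $\{A_p:\varphi(p)\in Z\}$. Then $Z\sub\bigcup_k P_{U_k}$, and this union is $\s$-porous by Lemma~\ref{lem:porous}.
\end{proof}

\section{Cicho\'n's diagram}\label{sec:cichon}

One comparison does not follow from the inequalities proved so far: we need a model of $\sep<\non N$. We obtain something stronger, which also shows that the first inequality in Theorem~\ref{thm:upper} cannot be reversed.

\begin{theorem}\label{thm:strict}
It is consistent with $\mathsf{ZFC}$ that $\sep=\aleph_1<\non{SN}$.
\end{theorem}
\begin{proof}
Assume $\mathsf{CH}$. We force with a countable support product of versions of Miller's infinitely equal forcing \cite{Miller}. Claims 1 and 2 below are standard for such products, and Claim 3 is the new point.

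Let $\langle h_\alpha:\alpha<\w_2\rangle$ list $\w^\w$ so that each function appears $\aleph_2$ times. Call $\{\alpha\}\times\w$ the $\alpha^{\mathrm{th}}$ \emph{column} of $\w_2\times\w$. A condition in $\PP$ is a countable partial function $q$ on $\w_2\times\w$ such that
\begin{itemize}
\item $q(\alpha,n)\in 2^{h_\alpha(n)}$ for all $(\alpha,n)\in\mathrm{dom}(q)$, and
\item every column has infinitely many points outside $\mathrm{dom}(q)$.
\end{itemize}
We put $r\le q$ if $r\supseteq q$. By $\mathsf{CH}$ and the $\Delta$-system lemma, applied to the sets of columns that the conditions meet, $\PP$ has the $\aleph_2$-chain condition.

For finite $F\sub\w_2\times\w$, let $\Sigma_F$ be the finite set of conditions with domain $F$. Write $r\le_F q$ if $r\le q$ and $\mathrm{dom}(r)\cap F=\emptyset$. In this case $\{r\cup\s:\s\in\Sigma_F\}$ is a maximal antichain below $r$. We need two facts.

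\begin{itemize}
\item[(a)] If $\mathrm{dom}(q)\cap F=\emptyset$ and $D\sub\PP$ is dense and open, then there is $r\le_F q$ with $r\cup\s\in D$ for all $\s\in\Sigma_F$.
\end{itemize}
To see this, go through the members of $\Sigma_F$ one at a time. At each step add $\s$ to the current condition, extend the result into $D$, and delete the values on $F$.

\begin{itemize}
\item[(b)] In a recursion that starts with $F_0=\emptyset$ and chooses $q_{k+1}\le_{F_k}q_k$ at step $k$, we can choose the finite sets $F_0\sub F_1\sub\cdots$ along the way so that $\bigcup_k q_k$ is a condition.
\end{itemize}
Indeed, once $q_{k+1}$ is chosen, form $F_{k+1}$ by adding to $F_k$ one new point outside $\mathrm{dom}(q_{k+1})$. Only countably many columns are ever met by the $q_k$. By bookkeeping, we arrange that each of them receives infinitely many of these new points.

\begin{claim}
$\PP$ preserves cardinals, and every member of $\w^\w$ in the extension is bounded everywhere by one in the ground model.
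\end{claim}
\begin{proof}[Proof of claim]
Let $\dot f$ be a name for an $\w$-sequence of ordinals, and let $q_0\in\PP$. By (a), choose $q_{k+1}\le_{F_k}q_k$ so that every $q_{k+1}\cup\s$, $\s\in\Sigma_{F_k}$, decides $\dot f(k)$. By (b), some $q\le q_0$ forces each $\dot f(k)$ into a finite set, and the sequence of these sets is in the ground model. This preserves $\w_1$ and gives the second assertion. Larger cardinals are preserved by the chain condition.
\end{proof}

\begin{claim}
$\PP$ forces that every subset of $2^\w$ of size $\aleph_1$ has strong measure zero.
\end{claim}
\begin{proof}[Proof of claim]
Let $\dot x_\xi$, $\xi<\w_1$, be names for members of $2^\w$. By Claim 1, it is enough to consider functions $h\in\w^\w$ from the ground model. For each $\xi$ and $m$, fix a maximal antichain $W_{\xi,m}\sub\PP$ of conditions deciding $\dot x_\xi\rest m$. Altogether these conditions meet at most $\aleph_1$ columns. Choose $\alpha$ with $h_\alpha=h$ such that none of them meets the $\alpha^{\mathrm{th}}$ column.

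Given $q\in\PP$ and $\xi<\w_1$, pick $(\alpha,n)\notin\mathrm{dom}(q)$, and pick $r\in W_{\xi,h(n)}$ compatible with $q$. The condition $q\cup r$ decides $\dot x_\xi\rest h(n)$ and is undefined at $(\alpha,n)$. Extend it by assigning the decided string to $(\alpha,n)$. By density, the strings $\s_n\in 2^{h(n)}$ in the $\alpha^{\mathrm{th}}$ column of the generic function satisfy $x_\xi\in\bigcup_n[\s_n]$ for all $\xi$.
\end{proof}

\begin{claim}
$\PP$ forces that every infinite antichain in $2^{<\w}$ is separated by an open set coded in the ground model.
\end{claim}
\begin{proof}[Proof of claim]
Suppose $q_0$ forces that $\dot A$ is an infinite antichain with limit point $\dot p$. We construct $q_k$ and $F_k$ as in (b), along with increasing sequences of clopen sets $C_k,D_k\sub 2^\w$, starting from $C_0=D_0=\emptyset$. We require that
\begin{enumerate}
\item $C_k\cap D_k=\emptyset$, and $q_k\Vdash\dot p\notin C_k\cup D_k$;
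\item $q_{k+1}$ forces that there are $s,t\in\dot A$ of length at least $k$ with $[s]\sub C_{k+1}$ and $[t]\sub D_{k+1}$.
\end{enumerate}

At step $k$, write $F=F_k$. Applying (a) repeatedly, choose conditions $q_k\ge_F r_0\ge_F r_1\ge_F\cdots$ and nodes $s_{\s,j}$ such that, for all $j\in\w$ and $\s\in\Sigma_F$, the condition $r_j\cup\s$ decides $\dot p\rest j$ and forces
$$s_{\s,j}\in\dot A\quad\text{and}\quad s_{\s,j}\supseteq\dot p\rest j.$$
For each $\s$, the decided initial segments form a point $p_\s\in 2^\w$. Let $Z$ be the finite set $\{p_\s:\s\in\Sigma_F\}$. By (1), the clopen set $C_k\cup D_k$ misses $Z$.

No $s_{\s,j}$ is an initial segment of $p_\s$. Otherwise $r_{j'}\cup\s$, for large $j'$, would force a member of $\dot A$ to be an initial segment of $\dot p$. On the other hand, $[s_{\s,j}]\sub[p_\s\rest j]$. Thus, if $K$ is any clopen set missing $Z$, then $[s_{\s,j}]$ misses $K\cup Z$ for all sufficiently large $j$.

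We can therefore choose, one after another, two nodes $s_\s,t_\s\in\{s_{\s,j}:j\ge k\}$ for each $\s\in\Sigma_F$, so that all of the sets $[s_\s]$ and $[t_\s]$ are pairwise disjoint and miss $C_k\cup D_k\cup Z$. Put
$$C_{k+1}=C_k\cup\textstyle\bigcup_\s[s_\s],\qquad D_{k+1}=D_k\cup\bigcup_\s[t_\s].$$
Take $j$ larger than all the indices just used, and so large that every $[p_\s\rest j]$ misses $C_{k+1}\cup D_{k+1}$. Let $q_{k+1}=r_j$. Since $\{r_j\cup\s:\s\in\Sigma_F\}$ is a maximal antichain below $r_j$, requirements (1) and (2) are met.

The ground model open set $U=\bigcup_k C_k$ is disjoint from every $D_k$. By (2), the condition $\bigcup_k q_k$ forces that $U$ separates $\dot A$.
\end{proof}

The ground model has only $\aleph_1$ open subsets of $2^\w$. So the three claims show that $\sep=\aleph_1<\non{SN}$ in the extension.
\end{proof}

We can now go through the twelve cardinals of the diagram.

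\begin{itemize}
\item Each of $\aleph_1$, $\add N$, $\cov N$, $\add M$, $\bdd$, $\non M$ and $\cov M$ is a lower bound for $\sep$. The first six are at most $\non M$, so Theorems~\ref{thm:nonM} and~\ref{thm:covP} apply. All seven bounds are strict in Brendle's model of $\cof M<\sep$. \vspace{1mm}

\item Both $\cof N$ and $\mathfrak c$ are upper bounds for $\sep$, by Theorem~\ref{thm:upper}. They are strict in the model of Theorem~\ref{thm:strict}. \vspace{1mm}

\item Neither $\dom$ nor $\cof M$ is provably comparable with $\sep$. Both are smaller than $\sep$ in Brendle's model. In the Miller model, $\non M=\non N=\aleph_1$ and $\dom=\cof M=\aleph_2$ \cite{BJ,Blass}, so both are larger than $\sep$ by Theorem~\ref{thm:upper}. This solves the problem stated in the introduction. \vspace{1mm}

\item Finally, $\non N$ is not provably comparable with $\sep$. In the random model $\non N<\non M\le\sep$, while $\sep<\non{SN}\le\non N$ in the model of Theorem~\ref{thm:strict}.
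\end{itemize}

\section{Open questions}\label{sec:questions}

The results above place $\sep$ in the interval
$$\max\{\non M,\cov P\}\ \le\ \sep\ \le\ \max\{\non M,\non{SN}\}.$$
By Theorem~\ref{thm:strict}, the right endpoint is not always attained. We do not know about the left one.

\begin{question}
Is $\sep=\max\{\non M,\cov P\}$ provable in $\mathsf{ZFC}$?
\end{question}

\noindent The difficulty is that a porous set containing $p$ has holes near $p$ at infinitely many scales, but we cannot prescribe those scales. To separate an antichain, the holes must contain infinitely many of its cylinders.

Brian and Dow's cardinal gives another lower bound, namely $\max\{\non M,\mathfrak s(\R)\}\le\sep$.

\begin{question}
Is it consistent that $\max\{\non M,\mathfrak s(\R)\}<\sep$?
\end{question}

\noindent By Theorem~\ref{thm:upper}, a model in which either lower bound is strict must satisfy $\non M<\non{SN}$.

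\end{document}
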